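# Extrinsic Jensen–Shannon Divergence: A Short Proof of the Expected-Length Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naghshvar, Javidi, and Wigger showed that lower bounds on the extrinsic Jensen–Shannon (EJS) divergence of a feedback coding scheme imply a non-asymptotic upper bound on its expected length. This paper derives their theorem from one elementary inequality. Under any scheme, the expected EJS divergence collected while all posterior odds are at most $\lambda$ is bounded by $\log M+\log\lambda$ plus a channel constant. This follows from Jensen's inequality for a logarithm continued by its tangent line, and the theorem follows by using it at two values of $\lambda$. No level-crossing lemma or optional stopping theorem is needed. The additive constant becomes logarithmic, rather than quadratic, in the largest likelihood ratio of the channel.

## I. Introduction

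Burnashev [1] determined how long it takes to send one of $M$ messages with error probability $\epsilon$ over a discrete memoryless channel (DMC) with noiseless feedback. As $\epsilon\to0$, the least expected length is

$$\left(\frac{\log M}{C}+\frac{\log\frac1\epsilon}{C_1}\right)(1+o(1)),$$

where $C$ is the capacity and $C_1$ is the largest Kullback–Leibler (KL) divergence between two rows of the channel. His scheme, like that of Yamamoto and Itoh [2], has separate communication and confirmation phases.

Naghshvar, Javidi, and Wigger [3, Theorem 1] showed that two lower bounds on the EJS divergence of a scheme suffice for a bound of this form. Their proof follows the average log-likelihood of the posterior. Three lemmas control the jumps of this process [3, Lemmas 5–7]. A fourth, which extends a result of Burnashev and Zigangirov [4], bounds the level-crossing time of a submartingale with two drifts [3, Lemma 8 and Claim 1]. It requires an auxiliary process with two tuned parameters, four sign cases, Taylor estimates, and optional stopping.

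Sharper constants are known under other hypotheses. Naghshvar and Javidi [5, Lemma 4] and Yang *et al.* [6] follow the log-odds of the true message. They use drift bounds that hold conditionally on *each* message, whereas the EJS divergence controls only an average over messages. Antonini *et al.* [7] allow an averaged drift on the binary symmetric channel (BSC), with a prescribed confirmation step. Yavas [8] treats binary-input symmetric channels by separate estimates for communication, confirmation, and recovery from a failed confirmation.

The common difficulty is that the posterior may return many times from the region of large drift to the region of small drift. This paper bounds all visits to the latter region at once. Its contributions are:

- A bound, valid for every scheme, on the total EJS divergence collected below a threshold (Lemma 1).
- A deduction of [3, Theorem 1] from that bound in a few lines, with a smaller constant (Theorem 1).
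- As a by-product, removal of the $\log\log$ term from the bound in [3] for the MaxEJS scheme (Proposition 1).

The proof has the following ingredients:

- The odds against the true message form a martingale. This is the classical likelihood-ratio martingale of sequential analysis [9].
- The logarithm of these odds has bounded steps, and its mean decrease is the EJS divergence. Both observations are in [3, Lemmas 2 and 6], in slightly different form, and are rederived here.
- The logarithm is replaced by its tangent line, starting *one full step beyond* the threshold. The drift is then unchanged in the region of interest, and concavity gives it the correct sign everywhere else.

On the log-odds scale, the resulting function is partly linear and partly exponential, so it is a relative of the auxiliary function in [3, Lemma 8]. The resulting constant matches the one stated in [5, Lemma 4] under per-message hypotheses. The simplification comes from the position of the junction and from using concavity in the odds, which together remove the analysis of crossings.

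Section II recalls the EJS divergence, and Section III describes the model. Section IV states the results, which are proved in the appendices.

*Notation:* Logarithms are to base 2, and $\mathbf 1_{\{\cdot\}}$ denotes an indicator. Relations between random variables hold almost surely.

## II. Preliminaries

For positive distributions $P,Q$ on a finite set, the KL divergence is $D(P\|Q)=\sum_y P(y)\log\frac{P(y)}{Q(y)}$. It is nonnegative and convex in $Q$.

Let $\boldsymbol\rho$ be a probability vector with entries in $(0,1)$. The EJS divergence [3] of distributions $P_1,\dots,P_M$ is

$$EJS(\boldsymbol\rho;P_1,\dots,P_M):=\sum_{i=1}^M\rho_i\,D\Big(P_i\,\Big\|\sum_{j\ne i}\frac{\rho_j}{1-\rho_i}P_j\Big).\tag{1}$$

## III. Coding over a DMC with Noiseless Feedback

### A. The Problem Setup

The channel has finite alphabets $\mathcal X$ and $\mathcal Y$, and $P_x$ is its output distribution under input $x$. As in [3], the capacity $C$ and all transition probabilities are positive. Put

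$$C_1:=\max_{x,x'}D(P_x\|P_{x'}),\qquad C_2:=\max_{x,x',y}\frac{P_x(y)}{P_{x'}(y)},$$

so that $C_1\le\log C_2\le C_2$.

The message $\Theta$ is uniform on $\Omega=\{1,\dots,M\}$, with $M\ge2$. At each time $t=0,1,\dots$, a scheme selects an encoding function $\Gamma_t:\Omega\to\mathcal X$. The input $\Gamma_t(\Theta)$ is sent, and the output $Y_t$ is received. Both terminals know the history $\mathcal F(t):=\sigma\{\Gamma_s,Y_s:s<t\}$.

The selection may be random, in which case $\Gamma_t$ is independent of $\Theta$ given $\mathcal F(t)$. As in the posterior update of [3, Appendix II], the receiver uses the realized encoding function. Thus the posteriors $\rho_i(t):=\Pr(\Theta=i\mid\mathcal F(t))$ lie in $(0,1)$ and satisfy

$$\rho_i(t+1)=\frac{\rho_i(t)P_{\Gamma_t(i)}(Y_t)}{\sum_j\rho_j(t)P_{\Gamma_t(j)}(Y_t)}.\tag{2}$$

Write $EJS(\boldsymbol\rho,\gamma):=EJS(\boldsymbol\rho;P_{\gamma(1)},\dots,P_{\gamma(M)})$. The EJS divergence of the scheme at time $t$ is

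$$J(t):=\sum_\gamma\Pr(\Gamma_t=\gamma\mid\mathcal F(t))\,EJS(\boldsymbol\rho(t),\gamma).\tag{3}$$

By nonnegativity and convexity of the KL divergence, $0\le J(t)\le C_1$.

### B. The Stopping Rule

Fix $\epsilon\in(0,1)$. Transmission ends at

$$\tilde\tau_\epsilon:=\min\{t:\max_i\rho_i(t)\ge1-\epsilon\},$$

and the receiver declares the most likely message. The error probability is then at most $\epsilon$. For the analysis, we let the scheme continue after $\tilde\tau_\epsilon$ with any fixed encoding function.

Denote the largest posterior odds by

$$\Lambda(t):=\max_i\frac{\rho_i(t)}{1-\rho_i(t)}.$$

The proofs use only one property of the stopping rule: $t<\tilde\tau_\epsilon$ implies $\Lambda(t)\le1/\epsilon$.

## IV. Main Result and Application

### A. Main Theorem

Let

$$L:=\max\Big\{\log M,\log\frac1\epsilon\Big\}\ge1,\qquad\tilde\rho:=1-\frac1{1+L}.$$

Then $\max_i\rho_i(t)\ge\tilde\rho$ exactly when $\Lambda(t)\ge L$.

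**Theorem 1.** *Let $E_{\min}\ge R_{\min}>0$. Suppose that a possibly randomized scheme satisfies, for all $t<\tilde\tau_\epsilon$,*

$$J(t)\ge R_{\min},\tag{4a}$$

$$J(t)\ge\tilde\rho E_{\min}\quad\text{if }\max_i\rho_i(t)\ge\tilde\rho.\tag{4b}$$

*Then*

$$\mathbb E[\tilde\tau_\epsilon]\le\frac{\log M+\log\log\frac M\epsilon}{R_{\min}}+\frac{\log\frac1\epsilon+1}{E_{\min}}+\frac{\log(eC_2)}{R_{\min}}.\tag{5}$$

The asymptotic form [3, Corollary 1] follows at once.

**Corollary 1.** *For a fixed channel and fixed $R_{\min},E_{\min}$, the hypotheses of Theorem 1 give*

$$\mathbb E[\tilde\tau_\epsilon]\le\left(\frac{\log M}{R_{\min}}+\frac{\log\frac1\epsilon}{E_{\min}}\right)(1+o(1))$$

*as $\epsilon\to0$ or $M\to\infty$.*

**Remark 1 (Recovering the bound of [3]).** Theorem 1 of [3] has the same hypotheses and the same first two terms. Its last term is $6(4C_2)^2/(R_{\min}E_{\min})$. Since $\log(eC_2)\le C_2\log e\le\frac32C_2$, we have

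$$\frac{\log(eC_2)}{R_{\min}}\le\frac{6(4C_2)^2}{R_{\min}E_{\min}}\qquad\text{whenever }E_{\min}\le64\,C_2.$$

This condition is automatic if the case in (4b) occurs before stopping with positive probability, because then $E_{\min}\le C_1/\tilde\rho\le2C_2$.

**Remark 2 (The vacuous case).** If the case in (4b) never occurs before stopping, then $E_{\min}$ is unconstrained. Bound (5) still holds, but the bound printed in [3] can fail for very large $E_{\min}$.

For example, send one uncoded bit over a BSC with crossover probability $\epsilon=2^{-7}$. Then $\tilde\tau_\epsilon=1$, and (4) holds with $R_{\min}=(1-2\epsilon)\log127>6$ and every $E_{\min}\ge R_{\min}$. As $E_{\min}\to\infty$, the printed bound tends to $4/R_{\min}<1$.

An upper limit on $E_{\min}$ is therefore implicit in [3]. The proof there uses $\tilde\rho E_{\min}\le4C_2$ (the step $K_2\le K_3$ in its Lemma 8), which gives $E_{\min}\le8C_2$. Remark 1 covers this whole range.

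Theorem 1 rests on the following lemma, which assumes nothing about the scheme. Put

$$A:=\log(M-1)+\log(eC_2).$$

**Lemma 1.** *For every scheme and every $\lambda\ge1$,*

$$\sum_{t=0}^\infty\mathbb E\big[J(t)\,\mathbf 1_{\{\Lambda(t)\le\lambda\}}\big]\le A+\log\lambda.\tag{6}$$

Lemma 1 is proved in Appendix I, and Theorem 1 in Appendix II. The choice $\lambda=1/\epsilon$ limits the divergence collected before stopping. The choice $\lambda=L$ limits the part of it that can be collected at the slower rate $R_{\min}$.

### B. Application: MaxEJS Coding

The MaxEJS scheme of [3] uses at time $t$ a function $\gamma$ that maximizes $EJS(\boldsymbol\rho(t),\gamma)$. Applying Lemma 1 at all thresholds, instead of two, gives the following bound.

**Proposition 1.** *The MaxEJS scheme satisfies*

$$\mathbb E[\tilde\tau_\epsilon]\le\frac{\log(M-1)+\log(eC_2)}{C}+\frac{\log\frac1\epsilon+\log e}{C_1}.$$

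The proof is in Appendix III and is not needed for Theorem 1.

**Remark 3.** Proposition 1 removes the term $\log\log\frac M\epsilon$ from [3, Remark 4]. Bounds without this term were obtained for related schemes on binary-input channels in [6]–[8].

## Appendix I. Proof of Lemma 1

Consider the odds against the true message,

$$Z(t):=\frac{1-\rho_\Theta(t)}{\rho_\Theta(t)},\qquad Z(0)=M-1.$$

Each $Z(t)$ takes finitely many positive values, so all expectations below are finite.

Condition on $\mathcal F(t)$, $\Gamma_t=\gamma$, and $\Theta=i$. Then $Y_t$ has distribution $P:=P_{\gamma(i)}$, and (2) gives

$$Z(t+1)=Z(t)\,\frac{Q(Y_t)}{P(Y_t)},\qquad Q:=\sum_{j\ne i}\frac{\rho_j(t)}{1-\rho_i(t)}P_{\gamma(j)}.$$

The ratio $Q(Y_t)/P(Y_t)$ has mean one and is at least $1/C_2$. Its negative logarithm has mean $D(P\|Q)$, which averages over $\Theta$ and $\Gamma_t$ to $J(t)$, by (1) and (3). Hence

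$$\mathbb E[Z(t+1)\mid\mathcal F(t),\Gamma_t,\Theta]=Z(t),\tag{7}$$

$$Z(t+1)\ge Z(t)/C_2,\tag{8}$$

$$\mathbb E[\log Z(t)-\log Z(t+1)\mid\mathcal F(t)]=J(t).\tag{9}$$

Let $a:=1/(\lambda C_2)\le1$, and continue the logarithm to the left of $a$ by its tangent line:

$$\varphi(z):=\begin{cases}\log z,&z\ge a,\\[2pt]\log\dfrac ae+\dfrac za\log e,&0<z<a.\end{cases}$$

This function is concave and is bounded below by $\log(a/e)$. Define

$$\Delta(t):=\mathbb E\big[\varphi(Z(t))-\varphi(Z(t+1))\mid\mathcal F(t)\big].$$

By (7) and Jensen's inequality, $\Delta(t)\ge0$.

On the $\mathcal F(t)$-measurable event $\{\Lambda(t)\le\lambda\}$, we have $Z(t)\ge1/\lambda\ge a$ whichever message is true, and so $Z(t+1)\ge a$ by (8). There $\varphi$ equals the logarithm at both points, and (9) gives $\Delta(t)=J(t)$.

Consequently, for every $n$,

$$\sum_{t=0}^{n-1}\mathbb E\big[J(t)\mathbf 1_{\{\Lambda(t)\le\lambda\}}\big]\le\sum_{t=0}^{n-1}\mathbb E[\Delta(t)]=\varphi(M-1)-\mathbb E[\varphi(Z(n))]\le\log(M-1)+\log\frac ea.$$

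The right side equals $A+\log\lambda$. Letting $n\to\infty$ proves (6). ∎

## Appendix II. Proof of Theorem 1

Write $R:=R_{\min}$ and $K:=\max\{R_{\min},\tilde\rho E_{\min}\}$. For every $t$,

$$\mathbf 1_{\{t<\tilde\tau_\epsilon\}}\le\frac1K\,J(t)\mathbf 1_{\{\Lambda(t)\le1/\epsilon\}}+\Big(\frac1R-\frac1K\Big)J(t)\mathbf 1_{\{\Lambda(t)\le L\}}.\tag{10}$$

Indeed, the right side is nonnegative. For $t<\tilde\tau_\epsilon$, it equals $J(t)/R$ if $\Lambda(t)\le L$, and $J(t)/K$ otherwise. In either case it is at least one, by (4).

Take expectations in (10), sum over $t$, and apply Lemma 1 to each of the two terms:

$$\mathbb E[\tilde\tau_\epsilon]\le\frac{A+\log\frac1\epsilon}K+\Big(\frac1R-\frac1K\Big)(A+\log L)\le\frac{A+\log L}R+\frac{\log\frac1\epsilon}K.$$

Finally, $L\le\log\frac M\epsilon$, and $1/\tilde\rho=1+1/L$ gives

$$\frac{\log\frac1\epsilon}K\le\Big(1+\frac1L\Big)\frac{\log\frac1\epsilon}{E_{\min}}\le\frac{\log\frac1\epsilon+1}{E_{\min}}.$$

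This proves (5). ∎

## Appendix III. Proof of Proposition 1

We first recover the two lower bounds behind [3, Proposition 2].

Draw $\gamma(1),\dots,\gamma(M)$ independently from a capacity-achieving input distribution $\pi^\star$. By convexity in the second argument, each KL divergence in $EJS(\boldsymbol\rho(t),\gamma)$ has mean at least

$$\sum_x\pi^\star_x\,D\Big(P_x\,\Big\|\sum_{x'}\pi^\star_{x'}P_{x'}\Big)=C.$$

The maximum over $\gamma$ is at least the mean, so $J(t)\ge C$.

Next, choose $x,x'$ with $D(P_x\|P_{x'})=C_1$. Map a most likely message to $x$ and all other messages to $x'$. This shows that

$$J(t)\ge C_1\max_i\rho_i(t)=\frac{C_1}{1+1/\Lambda(t)}.$$

Together, the two bounds say that $J(t)\,w(\log\Lambda(t))\ge1$, where

$$w(u):=\min\Big\{\frac1C,\frac{1+2^{-u}}{C_1}\Big\}$$

is nonincreasing.

Let $B:=\log\frac1\epsilon$. For $0<v<1/C$, let $u_v$ be the length of the set $\{u\in[0,B]:w(u)>v\}$. If $s\le B$ and $w(s)>v$, then $s\le u_v$. This is trivial for $s\le0$, and for $s>0$ it holds because $w>v$ on $[0,s]$.

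Take $s=\log\Lambda(t)$ and write $w(s)=\int_0^{1/C}\mathbf 1_{\{w(s)>v\}}\,dv$. We obtain

$$\mathbf 1_{\{t<\tilde\tau_\epsilon\}}\le\int_0^{1/C}J(t)\,\mathbf 1_{\{\Lambda(t)\le2^{u_v}\}}\,dv.$$

By Tonelli's theorem and Lemma 1,

$$\mathbb E[\tilde\tau_\epsilon]\le\int_0^{1/C}(A+u_v)\,dv=\frac AC+\int_0^Bw(u)\,du\le\frac AC+\frac{B+\log e}{C_1}.\qquad∎$$

## References

[1] M. V. Burnashev, "Data transmission over a discrete channel with feedback. Random transmission time," *Problemy Peredachi Informatsii*, vol. 12, no. 4, pp. 10–30, 1976.

[2] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, vol. 25, pp. 729–733, 1979.

[3] M. Naghshvar, T. Javidi, and M. Wigger, "Extrinsic Jensen–Shannon divergence: Applications to variable-length coding," *IEEE Trans. Inf. Theory*, vol. 61, no. 4, pp. 2148–2164, 2015. arXiv:1307.0067.

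[4] M. V. Burnashev and K. S. Zigangirov, "On one problem of observation control," *Problemy Peredachi Informatsii*, vol. 11, no. 3, pp. 44–52, 1975.

[5] M. Naghshvar and T. Javidi, "Active sequential hypothesis testing," *Ann. Statist.*, vol. 41, no. 6, pp. 2703–2738, 2013. arXiv:1203.4626.

[6] H. Yang, M. Pan, A. Antonini, and R. D. Wesel, "Sequential transmission over binary asymmetric channels with feedback," *IEEE Trans. Inf. Theory*, vol. 68, 2022. arXiv:2111.15042.

[7] A. Antonini, R. Gimelshein, and R. D. Wesel, "Achievable rates for low-complexity posterior matching over the binary symmetric channel," *IEEE Trans. Inf. Theory*, vol. 70, 2024.

[8] R. C. Yavas, "Posterior matching over binary-input memoryless symmetric channels: Non-asymptotic bounds and low-complexity encoding," arXiv:2604.03038, 2026.

[9] A. Wald, *Sequential Analysis*. New York: Wiley, 1947.
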